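# A short proof that the free group does not have the finite cover property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sklinos proved that the theory of nonabelian free groups eliminates $\exists^\infty$ in all imaginary sorts, and hence does not have the finite cover property. We give a shorter deduction from the same theorems of Sela. It needs one lemma about towers, and it treats cosets and double cosets by algebra alone. It also covers the additional imaginaries found by Guirardel, which the original argument does not treat.

## 1. Introduction

**Theorem** (Sklinos [Sk]). *Let $F$ be a nonabelian free group. Then $\mathrm{Th}(F)^{eq}$ eliminates $\exists^\infty$. That is, for every formula $\varphi(x,y)$ there is $N$ such that, in every model, every finite set defined by an instance $\varphi(x,b)$ has at most $N$ elements. Consequently $\mathrm{Th}(F)$ does not have the finite cover property.*

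**The known proof.** The only earlier proof I know is that of [Sk]. It rests on Sela's envelopes, his bound on rigid and solid solutions, and his weak elimination of imaginaries. Its own work [Sk, §§6, 8] is an analysis of each basic sort under test sequences. This takes four inductions along a tower: for elements, conjugacy classes, centralizers and double cosets. The last two locate segments among the components of a limit tree and compute normal forms in amalgams.

**What is new.** We keep the outline of [Sk] and replace that analysis, using none of its lemmas.

1. *Cosets need no geometry.* A finite set can be bounded one invariant at a time, with the earlier invariants named by parameters. Once $c,d\neq1$ are named, a double coset of their centralizers is the conjugacy class of a pair:
$$u'\in C(c)\,u\,C(d)\iff (c,\ u'du'^{-1})\text{ is conjugate to }(c,\ udu^{-1}).\tag{1}$$
Indeed, $s$ conjugates the second pair to the first exactly when $s\in C(c)$ and $u^{-1}s^{-1}u'\in C(d)$.

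2. *One short induction suffices.* For the sorts considered in [Sk], the only argument with trees is Lemma 1(a), on conjugacy classes of tuples. It uses only point stabilizers. See the closing remark.

3. *The revised list of imaginaries is covered.* The list used in [Sk] is incomplete. The current version of [Se9] adds relations found by Guirardel: commuting up to conjugation, and the relations $u\sim t^put^q$ with $t$ in a centralizer. Lemma 1(b) and the lattice argument in Proposition 3 are there to handle these.

I do not simplify or avoid Sela's theorems. As in [Sk], two of them come from the preprint [Se9]. Section 2 states what is used.

## 2. Background

All nonabelian free groups have the same theory [Se6, KM], so let $F$ have a finite basis $e_1,e_2,\dots$. "Definable" allows parameters. A *sort* is the quotient of a definable set by a definable equivalence relation. Conjugacy of tuples is simultaneous conjugacy.

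For $z\ne1$ the centralizer $C(z)$ is maximal cyclic and malnormal. So commuting is an equivalence relation on $F\setminus\{1\}$, and
$$\text{if }\gamma z\gamma^{-1}\text{ commutes with }z\neq 1,\text{ then }\gamma\in C(z).\tag{2}$$
For $z,z'\neq1$, write $z\approx z'$ if $z$ commutes with a conjugate of $z'$. This is a definable equivalence relation.

### Towers and test sequences

A *tower* is a group $T$ with a chain of finitely generated subgroups
$$F=G_0<G_1<\dots<G_l=T,$$
in which $G_i$ arises from $G_{i-1}$ by adding a free factor, extending a centralizer by $\mathbb Z$, or attaching a surface. A *test sequence* is a particular kind of sequence of retractions $h_n:T\to F$. We need only the following properties, which pass to subsequences. Arcs are always nondegenerate.

**Fact A** (Sela [Se2, §1]; see [BS, Facts 6.13–6.15]). *Let $(h_n)$ be a test sequence.*

**(A1)** *If $1\neq g\in T$, then $h_n(g)\ne1$ for all large $n$.*

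**(A2)** *Let $i>0$, and let $G_i$ act through $h_n$ on the Cayley tree of $F$, based at $1$. After passing to a subsequence and dividing the metrics by suitable $\lambda_n\to\infty$, these actions converge to an action on a based real tree $(\mathcal Y,o)$. Every point stabilizer in $\mathcal Y$ is conjugate into $G_{i-1}$.*

**(A3)** *Every arc of $\mathcal Y$ contains a translate of an arc $I$ of the following kind, according to the type of the floor.*

- *Abelian: $I$ is fixed by a nontrivial element of $G_{i-1}$.*
- *Surface: $I$ lies in a subtree on which a nonabelian surface group $S\le G_i$ acts dually to an arational measured foliation.*
- *Free: $I\subseteq[o,xo]$ for a new free generator $x$, and the longest subword occurring twice in $h_n(x)$ has length $o(\lambda_n)$.*

The last clause is the small cancellation condition in the definition of a test sequence.

In the surface case the action of $S$ is indecomposable [Gu, §1]. This means that every arc $J$ of the subtree is covered by translates $s_1I,\dots,s_pI$ with $s_j\in S$, consecutive ones sharing an arc. Given $s\in S$, apply this to an arc $J$ that shares an arc with both $I$ and $sI$. It follows that
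$$S\text{ is generated by those }s\in S\text{ for which }sI\cap I\text{ contains an arc.}\tag{3}$$

### Envelopes

**Fact B** (Sela [Se9, Theorem 1.5], with [Se3, Theorems 2.5, 2.9, 2.13]). *For every formula $\varphi(x,y)$ in tuples of group variables there is $r$ with the following property. For every tuple $b$ in $F$ there are at most $r$ triples $(T,g,(h_n))$, each consisting of a tower, a tuple in it and a test sequence, such that:*

- *for each triple, $h_n(g)\in\varphi(F,b)$ for all $n$;*
- *every element of $\varphi(F,b)$ equals $h(g)$ for one of the triples and some retraction $h:T\to F$.*

The towers correspond to the fibres over $b$ of the envelope of $\varphi$, as explained in [Sk, §7]. The bound on their number comes from [Se3].

### Imaginaries

One definition covers all the variants of cosets. Fix $k$ and some pairwise disjoint subsets of $\{1,\dots,k\}$, called *blocks*. Consider tuples $(y,u,z)\in F^k\times F^k\times F^k$ with all $y_j,z_j\ne1$. The group
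$$A=\prod_{j=1}^k C(y_j)\times C(z_j)$$
acts on $F^k$ by $(s,t)\cdot u=(s_ju_jt_j)_j$. Choosing generators of the centralizers identifies $A$ with $\mathbb Z^{2k}$, uniquely up to signs.

Suppose we are given subgroups $\Lambda(y,z)\le A$, and that only finitely many subgroups of $\mathbb Z^{2k}$ occur as $(y,z)$ varies. Consider three moves.

- **(M1)** Replace $u$ by $\lambda\cdot u$ with $\lambda\in\Lambda(y,z)$.
- **(M2)** For each block, conjugate all its triples $(y_j,u_j,z_j)$ by one element of $F$.
- **(M3)** Replace each $y_j$ and each $z_j$ by a nontrivial element commuting with it.

If "obtained by (M1), then (M2), then (M3)" is a definable equivalence relation, we call its quotient a *coset sort*. Here are examples with $k=1$.

- No block and $\Lambda=\{(s^m,t^n)\}$ gives $(m,n)$-double cosets. Taking $m=0$ or $n=0$, on triples with $y=z$, gives one-sided cosets.
- No block and $\Lambda=\{(t^p,t^q):t\in C(y)\cap C(z)\}$ gives Guirardel's refinement of double cosets.
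- One block and $\Lambda=1$, on triples $(z,1,z)$, gives $\approx$.

The *basic sorts* are $F^m$, $F^m/\text{conjugacy}$ and the coset sorts.

**Fact C** (Sela [Se9, Theorem 4.4]). *For every definable equivalence relation $E$ on $F^m$ there are a finite product $W$ of basic sorts and a definable relation $R\subseteq(F^m/E)\times W$ whose fibres $R(e)$, for $e\in F^m/E$, are finite and pairwise distinct.*

Our list is deliberately generous, which only weakens this statement. It includes the earlier list, printed in [Sk] and [PPST], and the additions as described in the introduction of the current version of [Se9]. The dummy class that some accounts add for $y=1$ or $z=1$ can be coded by constants.

## 3. The lemma on towers

Part (a) applies to tuples the idea used for single conjugacy classes in [Sk]. The comparison of axes in (b) is of the kind used in proofs of Merzlyakov's theorem [Se2].

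**Lemma 1.** *Let $(h_n)$ be a test sequence for a tower $T$.*

*(a) Let $g\in T^m$ and $c\in F^m$. If every $h_n(g)$ is conjugate to $c$, then $g$ is conjugate to $c$ in $T$.*

*(b) Let $g\in T$ and $1\ne c\in F$. If $h_n(g)\approx c$ for every $n$, then $g$ commutes with a conjugate of $c$ in $T$.*

*Proof.* The hypotheses and conclusions are unchanged when $g$ is conjugated in $T$.

(a) Conjugate $g$ into $G_i^m$ with $i$ minimal, and suppose $i>0$. For any word $w$, the element $h_n(w(g))$ is conjugate to $w(c)$, so its translation length does not depend on $n$. Since $\lambda_n\to\infty$, every element of $\langle g\rangle$ is elliptic in the tree $\mathcal Y$ of (A2). By Serre's lemma the finitely generated group $\langle g\rangle$ fixes a point. It is therefore conjugate into $G_{i-1}$, a contradiction. Hence $i=0$, and $g=h_n(g)$ is conjugate to $c$.

(b) Among the nontrivial elements commuting with a conjugate of $g$, choose $f\in G_i$ with $i$ minimal. We may assume $[f,g]=1$. By (A1), for large $n$ the elements $h_n(f)$ and $h_n(g)$ are nontrivial and have the same centralizer, which is a conjugate of $C(c)$.

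If $i=0$, this centralizer is $C(f)$, and it contains a conjugate $c'$ of $c$. Then $h_n([g,c'])=1$ for large $n$, so $[g,c']=1$ by (A1), as required.

Suppose $i>0$. By minimality and (A2), $f$ fixes no point of $\mathcal Y$, so it has an axis $L$. This is the limit of the axes $L_n$ of $h_n(f)$, which are translates of the axis of $c$. We claim:
$$\text{if }s\in G_i\text{ and }sL\cap L\text{ contains an arc, then }[s,g]=1.\tag{4}$$
Indeed, the length of $h_n(s)L_n\cap L_n$ then tends to infinity. Distinct translates of the axis of $c$ have bounded overlap, so $h_n(s)L_n=L_n$ for large $n$. The stabilizer of $L_n$ is $C(h_n(g))$, so (A1) gives the claim.

After conjugating $f$ and $g$ by an element of $G_i$, we may assume that $L$ contains an arc $I$ as in (A3). Each case is impossible.

- *Abelian.* By (4), a nontrivial element of $G_{i-1}$ commutes with $g$. This contradicts minimality.
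- *Surface.* By (3) and (4), $S$ centralizes $g$. So every $h_n(S)$ is cyclic, and $S$ is abelian by (A1).
- *Free.* For some $\varepsilon>0$ and all large $n$, the segment $[1,h_n(x)]$ meets $L_n$ in length at least $\varepsilon\lambda_n$. The label of $L_n$ is periodic, with period at most $|c|$. So $h_n(x)$ has a subword of length at least $\varepsilon\lambda_n-|c|$ that occurs twice. ∎

## 4. Counting

A *definable family* is the family of sets defined in $F^{eq}$ by the instances of one formula. Call a sort *uniformly finite* if, in each definable family of its subsets, the finite members have bounded size.

**Proposition 2.** *The sorts $F^m/\text{conjugacy}$, $(F\setminus\{1\})/{\approx}$ and $F^m$ are uniformly finite.*

*Proof.* Take a definable family of subsets of one of the first two sorts. Let $\varphi(F,b)$ be the union of the classes in the member with parameter $b$, and let $r$ be given by Fact B. Suppose that $\varphi(F,b)$ consists of finitely many classes.

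Consider one of the triples $(T,g,(h_n))$ for $b$. After passing to a subsequence, all $h_n(g)$ lie in a single class, say that of $c$. By Lemma 1, $g$ is conjugate to $c$ in $T$ or, for the second sort, commutes with a conjugate of $c$. Every retraction $h:T\to F$ preserves this property. So every value $h(g)$ lying in $\varphi(F,b)$ belongs to the class of $c$. Thus each triple accounts for one class, and there are at most $r$ classes.

Finally, $x\mapsto$ (the conjugacy class of $(e_1,e_2,x)$) embeds $F^m$ definably in $F^{m+2}/\text{conjugacy}$. ∎

No towers or trees occur from here on. We use the following standard counting device. Let $Y$ run through the finite members of a definable family. Let $f$ be a map from $Y$ to a uniformly finite sort, defined by a fixed formula with varying parameters. The images $f(Y)$ have bounded size, and the fibres of $f$ are again finite members of one definable family. So, in bounding $|Y|$, we may assume that $f$ is constant on $Y$. We call this *fixing* $f$.

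Fixing the coordinates in turn shows that a finite product of uniformly finite sorts is uniformly finite.

**Proposition 3.** *Every coset sort is uniformly finite.*

*Proof.* Let $Y$ be a nonempty finite set of classes, taken from a given definable family.

*Step 1: normalize.* The $\approx$-classes of the $y_j$ and $z_j$ are invariant under the moves. Fix them, using Proposition 2, and name representatives $c_j,d_j$ as parameters. Call a tuple *normal* if each $y_j$ is conjugate to $c_j$ and each $z_j$ is conjugate to $d_j$.

By (M3), every class in $Y$ has a normal representative. Commuting conjugates are equal by (2), so equivalent normal tuples differ by (M1) and (M2) only.

*Step 2: fix the double cosets.* By Step 1, the following data of a normal tuple depend only on its class:

- for each block, the conjugacy class of the tuple of all $y_j,z_j$ with $j$ in that block;
- for each $j$ in no block, the pair $(y_j,z_j)$;
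- for each $j$, the conjugacy class of $(y_j,\ u_jz_ju_j^{-1})$.

Fix all of them, using Proposition 2. Name one normal tuple $(y,v,z)$ whose class is in $Y$. By (M2), every class in $Y$ has a representative $(y,u,z)$ with these same $y$ and $z$. By (1), $u\in A\cdot v$. So $Y$ lies in the image of the definable map
$$\pi:a\longmapsto\text{the class of }(y,\ a\cdot v,\ z),\qquad a\in A\cong\mathbb Z^{2k}.$$

*Step 3: choose a complement.* Suppose two tuples with these $y,z$ are equivalent. By (2), the conjugator $\gamma$ used on a block centralizes every $y_j$ and $z_j$ of that block. It therefore acts on $u$ as the element of $A$ that equals $(\gamma,\gamma^{-1})$ at the indices of the block and is trivial elsewhere. Let $\Gamma\le A$ be generated by all such elements. The fibres of $\pi$ are then exactly the cosets of
$$\Lambda'=\Lambda(y,z)+\Gamma+\mathrm{Stab}_A(v).$$

Two maximal cyclic subgroups of $F$ either coincide or meet trivially. Hence $\Gamma$ is generated by vectors with entries in $\{0,\pm1\}$. So is $\mathrm{Stab}_A(v)$, which is defined by the equations $s_j=v_jt_j^{-1}v_j^{-1}$. Thus there are only finitely many possibilities for $\Lambda'\le\mathbb Z^{2k}$.

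Choose a maximal set of coordinates whose span $B$ meets $\Lambda'$ trivially. Then $B+\Lambda'$ has finite index in $A$, and this index is at most a constant $D$ depending only on the sort. The map $\pi$ is injective on each coset of $B$, and the images of at most $D$ such cosets cover $\pi(A)$.

For each of these cosets, $\pi^{-1}(Y)\cap(a+B)$ is a finite subset of $F^{2k}$. It is defined by an instance of one of finitely many formulas, one for each choice of coordinates. Proposition 2 bounds its size, and hence bounds $|Y|$. ∎

## 5. Proof of the theorem

Let $Y$ run through the finite members of a definable family of subsets of $F^m/E$. Take $R$ and $W$ from Fact C. By Propositions 2 and 3, $W$ is uniformly finite. The sets $\bigcup_{e\in Y}R(e)$ are finite members of a definable family of subsets of $W$, so their sizes are at most some $K$. The sets $R(e)$ are pairwise distinct, so $|Y|\le2^K$.

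Thus for each formula $\varphi(x,y)$ there is $N$ such that, for every $n>N$, the structure $F^{eq}$ satisfies
$$\neg\,\exists y\,\exists^{=n}x\ \varphi(x,y).$$
These sentences hold in every model of its theory. Hence $\mathrm{Th}(F)^{eq}$ eliminates $\exists^\infty$.

Finally, $\mathrm{Th}(F)$ is stable [Se8]. A stable theory that eliminates $\exists^\infty$ in all imaginary sorts does not have the finite cover property [Sh, Theorem II.4.4]. ∎

**Remark (direct comparison with [Sk]).** For the sorts treated there, one can omit (A3), Lemma 1(b) and Proposition 3. The sort of centralizers is uniformly finite by the proof of Proposition 2, because $h_n([g,c])=1$ for all $n$ forces $[g,c]=1$.

Given a finite set of $(m,n)$-double cosets, fix the two centralizers and name generators $c,d$ for them. Then fix the conjugacy class of $(c,udu^{-1})$. By (1), at most $mn$ classes remain. For cosets $u\langle d^m\rangle$, fix $C(d)$, name $d$, and fix the element $udu^{-1}$. At most $m$ classes remain. Together with Lemma 1(a), these lines replace all of [Sk, §6].
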